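\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\Sch}{\operatorname{Sch}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title[A dichotomy for minimal factorizations]{A Dichotomy for Minimal Factorizations of Permutations Into Transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complexity of counting minimal factorizations of a permutation into the edges of a graph, for every class of connected graphs closed under connected subgraphs. If the graphs in the class are stars apart from a bounded number of vertices, then factorizations of every length can be counted in polynomial time. In all other cases, counting minimal factorizations is $\SP$-hard. In particular, the product formula of Irving and Rattan for stars has no efficient analogue for trees of diameter three, unless $\mathsf{FP}=\SP$.
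\end{abstract}

\maketitle

\section{Introduction}

A set of transpositions generates $\Sym{n}$ exactly when it is the edge set of a connected graph on $[n]=\{1,\ldots,n\}$. Every such graph poses an enumerative problem: in how many ways is a given permutation a shortest possible product of edges? D\'enes~\cite{denes} solved this problem for the complete graph. For the path, Stanley~\cite{stanley} expressed the answer as a sum, in general a very long one, of numbers of standard tableaux. For the star, Irving and Rattan~\cite{ir}, completing work of Pak~\cite{pak}, proved that a permutation in $\Sym{n}$ with cycle lengths $\ell_1,\ldots,\ell_m$ has exactly
\begin{equation}\label{eq:ir}
 \frac{(n+m-2)!}{n!}\,\ell_1\cdots\ell_m
\end{equation}
factorizations of the least possible length $n+m-2$ among those that use every edge.

Goulden and Jackson~\cite{gj} extended~\eqref{eq:ir} to all lengths. The fact that the answer depends only on the cycle type has since been explained by F\'eray~\cite{feray}, Tenner~\cite{tenner}, and Campion Loth and Rattan~\cite{clr}, and Li and Liu~\cite{liliu} have recently taken up quasi-threshold graphs. In the other direction, finding the minimal length is $\mathsf{NP}$-hard on general trees~\cite{hardtrees}, and counting reduced words is $\SP$-complete when the Coxeter group is part of the input~\cite{samuel}. Dittmer and Pak~\cite{dp} conjectured that the counting problem is $\SP$-complete for the path; see also~\cite{mpy}. These results leave open where the boundary between easy and hard generating sets lies. We locate it for all classes of graphs closed under connected subgraphs.

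A \emph{factorization of $\pi$ on $G$} of \emph{length} $r$ is a word $(\tau_1,\ldots,\tau_r)$ in the edges of $G$ with $\tau_1\cdots\tau_r=\pi$.\footnote{Permutations are composed as functions and are given in one-line notation. Hardness is with respect to polynomial-time Turing reductions.} It is \emph{minimal} if $\pi$ has no shorter factorization on $G$, and \emph{transitive} if its factors form a connected graph on $[n]$. A \emph{core} of $G$ is a set $K$ of vertices, with a distinguished vertex $c\in K$, such that every vertex outside $K$ is a leaf adjacent to $c$. Thus the stars are the graphs with a core of size one.

\begin{thm}\label{thm:main}
Let $\CC$ be a class of connected graphs closed under taking connected subgraphs.
\begin{enumerate}
\item Suppose there is a $k$ such that every graph in $\CC$ has a core of size at most $k$. Then, for $G\in\CC$, the factorizations of $\pi$ on $G$ of length $r$, and also the transitive ones, can be counted in time polynomial in $n$ and $r$.
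\item Otherwise, counting the minimal factorizations of $\pi$ on $G\in\CC$ is $\SP$-hard. This remains true when $G$ is a tree, the minimal length is given, and all minimal factorizations of $\pi$ are transitive.
\end{enumerate}
\end{thm}

Every permutation has a transitive factorization of length $O(n^2)$, so in case (1) the minimal and the minimal transitive factorizations can be counted in polynomial time. The star is therefore, up to a bounded modification, the only tractable generating set in this setting.

Three families of trees account for all of the hardness. A \emph{spider} consists of a central vertex and some paths of length two issuing from it. A \emph{$d$-broom} is a path with $d\geq1$ edges with some leaves attached at each of its two ends. The $1$-brooms are the trees of diameter three.

\begin{thm}\label{thm:three}
Counting minimal factorizations is $\SP$-hard, with the restrictions of Theorem~\ref{thm:main}(2), on each of the following classes: subtrees of spiders; $d$-brooms, for any fixed $d\geq1$; paths.
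\end{thm}

Formula~\eqref{eq:ir} is our main tool for spiders and brooms, while its symmetry is what makes the algorithm in case (1) work. The case of paths is the conjecture of Dittmer and Pak. Our argument for it passes through the hardness of Littlewood--Richardson coefficients with unary input, a result of Panova~\cite{panova}. We include a proof of what we need, and we claim no priority for this case. The contribution of this paper is the classification, together with the other two families and the algorithm.

In Section~\ref{sec:char} we characterize the minimal factorizations of a large family of permutations on trees. Section~\ref{sec:hard} proves Theorem~\ref{thm:three}, and Section~\ref{sec:easy} gives the algorithm. In Section~\ref{sec:graphs} we show that no other case can occur, which completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:final} lists some questions that remain.

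\section{Characterizing Factorizations on Trees}\label{sec:char}

We picture a word as a sequence of moves. Initially each vertex $x$ holds the \emph{token} $x$. The factors are read from left to right, and each exchanges the tokens at its two ends. In the end, vertex $x$ holds the token $\tau_1\cdots\tau_r(x)$.

Call a word in the edges of a tree \emph{direct} if no token traverses an edge twice. (Its factors are the ``happy swaps'' of~\cite{biniaz}.) A walk in a tree that never backtracks is a path. Hence a word is direct precisely when, among the factors containing any one vertex, no two successive ones are equal. The \emph{heap}~\cite{viennot} of a word is the partial order on its letters generated by the rule that, of two letters sharing a vertex, the left one is the smaller.

\begin{lem}\label{lem:direct}
Suppose $\sigma$ has a direct factorization $f_0$ on a tree $H$. Then the minimal factorizations of $\sigma$ are its direct factorizations, and these are the linear extensions of the heap of $f_0$.
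\end{lem}

\begin{proof}
For an edge $e$, let $n_e$ be the number of tokens that start on one given side of $e$ and must end on the other. This number is the same for both sides. Each use of $e$ moves one token each way, so every factorization uses $e$ at least $n_e$ times. Equality holds exactly when these tokens cross $e$ once and no other token crosses it. This proves the first claim.

Linear extensions of the heap arise from $f_0$ by commuting disjoint factors, so they are minimal factorizations. Conversely, let $f$ be direct, and let $e=(u\,v)$ be the first factor of $f_0$. The paths of the tokens $u$ and $v$ both begin with $e$, so the first factor of $f$ containing $u$ or $v$ is $e$. Commute it to the front of $f$ and apply induction.
\end{proof}

Keep $H$ and $\sigma$ as in the lemma, and fix a vertex $c$ of $H$. Form a tree $G$ by attaching some new leaves to $c$. Let $\gamma_1,\ldots,\gamma_m$ be disjoint cycles, of lengths $\ell_j\geq2$, whose supports partition the new leaves, and set
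$$\pi=\sigma\gamma_1\cdots\gamma_m.$$
The vertices, tokens and edges of $H$ are \emph{old}, and the others are \emph{new}.

Put $r_j=\ell_j+1$. For any sequence $(r_j)$ and any $S\subseteq[m]$ we write $r_S=\sum_{j\in S}r_j$. Consider the star formed by $c$ and the leaves of the $\gamma_j$ with $j\in S$. By~\eqref{eq:ir}, the permutation $\prod_{j\in S}\gamma_j$ has $w(S)\prod_{j\in S}\ell_j$ minimal transitive factorizations on this star, all of length $r_S$, where
$$w(S)=\frac{r_S!}{(r_S-|S|+1)!}.$$
Note that $w(\emptyset)=1$, and that otherwise $w(S)$ is a monic polynomial in $r_S$ of degree $|S|-1$.

In a word in the old edges, the factors containing $c$ cut the remaining factors into consecutive, possibly empty, groups. We call these groups \emph{slots}, counting the two at the ends, and let $\beta_s$ be the number of factors in slot $s$.

\begin{lem}\label{lem:hub}
Every minimal factorization of $\pi$ on $G$ arises exactly once as follows. Choose a minimal factorization $f$ of $\sigma$ on $H$. Distribute $[m]$ among its slots, with slot $s$ receiving the set $S_s$. In each slot $s$, shuffle the factors of $f$ with a minimal transitive star factorization of $\prod_{j\in S_s}\gamma_j$. Consequently the number of minimal factorizations of $\pi$ is
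\begin{equation}\label{eq:hub}
 \ell_1\cdots\ell_m\sum_f\sum_{(S_s)}\prod_s w(S_s)\binom{r_{S_s}+\beta_s}{\beta_s}.
\end{equation}
\end{lem}

\begin{proof}
Any factorization of $\pi$ uses each old edge $e$ at least $n_e$ times, and visits each leaf of $\gamma_j$ at least once. The first leaf of $\gamma_j$ to be visited receives a token that does not belong to $\gamma_j$, so it is visited again. Hence at least $r_j$ factors meet the leaves of $\gamma_j$. The words described in the lemma are factorizations of $\pi$ that attain all these bounds, so they are minimal.

Now take any minimal factorization. It too attains all the bounds, and in particular no new token crosses an old edge. Call the start, the end, and each application of an old factor containing $c$ a \emph{boundary}. At a boundary $c$ holds an old token, so all new leaves hold new tokens. Therefore the new factors between two successive boundaries return the old token to $c$, and their product fixes all of $H$. Deleting all new factors thus leaves a minimal factorization $f$ of $\sigma$.

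It remains to show that the factors meeting $\gamma_j$ lie in a single slot. Only one leaf $x_j$ of $\gamma_j$ is visited twice, and it is the first to be visited. It is also the last. Indeed, the last visit to $\gamma_j$ removes a token not belonging to $\gamma_j$, so it is not a first visit to its leaf.

Suppose some cycle has factors on both sides of a boundary, and let $\gamma_j$ be the one among them that starts earliest. At this boundary $x_j$ holds the token it received on its first visit. That token is new, so it belongs to another cycle $\gamma_i$, which started earlier. It has not reached its destination, so $\gamma_i$ also has a factor after the boundary. This contradicts the choice of $\gamma_j$. Thus the new factors in slot $s$ form a transitive star factorization of some product $\prod_{j\in S_s}\gamma_j$, of length $r_{S_s}$, as required.
\end{proof}

\begin{exmp}
Let $H$ have edges $(c\,u)$ and $(u\,v)$, let $\sigma=(c\,u)(u\,v)$, and let $\gamma_1=(x\,y)$. There are two slots, with $\beta_s=0$ and $\beta_s=1$. So $\pi$ has $2\bigl(\binom30+\binom41\bigr)=10$ minimal factorizations, one of which is $(c\,u)(c\,x)(u\,v)(c\,y)(c\,x)$.
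\end{exmp}

\section{Counting Packings With Factorizations}\label{sec:hard}

All three reductions start from one packing problem. Its input, written in unary, consists of \emph{weights} $y_1,\ldots,y_m\geq0$ and integers $q_1,\ldots,q_k\geq1$ and $Y_1,\ldots,Y_k\geq0$, with $\sum q_i=m$ and $\sum Y_i=\sum y_j$. A \emph{packing} is an ordered partition $(S_1,\ldots,S_k)$ of $[m]$ such that $|S_i|=q_i$ and $y_{S_i}=Y_i$ for all $i$. Problems of this kind are used in~\cite{ipp} to study characters, and the following lemma is routine.

\begin{lem}\label{lem:packing}
Counting packings is $\SP$-hard.
\end{lem}

\begin{proof}
We reduce from counting the perfect matchings of a graph on $[n]$ with $E$ edges~\cite{valiant}. We may assume that $n$ is even and $E\geq n/2$. Put $z_v=7n^3+2nv^2+v$. Then $7n^3\leq z_v\leq10n^3$, and for $u\neq v$ the sum $z_u+z_v$ determines $u+v$ and $u^2+v^2$, hence $\{u,v\}$.

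Take an item of weight $z_v$ for each vertex $v$, an item of weight $z_u+z_v$ for each edge $uv$, and $E-n/2$ items of weight zero. For each edge $uv$ take a block with $(q,Y)=(2,z_u+z_v)$, and add a last block with $(q,Y)=(n/2,\sum_vz_v)$.

The block of $uv$ must contain either the vertices $u$ and $v$, or the edge $uv$ and a zero. There are at most $E-n/2$ blocks of the second kind, so those of the first kind form a perfect matching. The edges of this matching then fill the last block. Hence there are $(E-n/2)!$ packings for each perfect matching.
\end{proof}

Fix an instance. For an integer $M\geq3$ with $M>\sum y_j$, put
$$x_j=M+y_j,\qquad X_i=q_iM+Y_i,\qquad X=\sum x_j=\sum X_i.$$
An ordered partition is then a packing if and only if $x_{S_i}=X_i$ for all $i$. Unless we say otherwise, $M$ is the least admissible value.

We make repeated use of interpolation, as is usual since~\cite{valiant}. Each polynomial we interpolate has one variable and polynomially bounded degree, and its values are obtained from trees of polynomial size. For spiders and brooms, the minimal length is supplied by Lemma~\ref{lem:hub}, and every minimal factorization visibly uses every edge.

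\begin{proof}[Proof of Theorem~\ref{thm:three} for spiders]
Put $B=mX^2$ and $b_i=BX_i-q_i+1\geq2$. Let $H$ be a spider with centre $c$ and $b_1+\cdots+b_k$ legs, divided into groups of sizes $b_1,\ldots,b_k$. For a group of $b$ legs with edges $(c\,u_j)$ and $(u_j\,v_j)$, form the word
$$(c\,u_1)\cdots(c\,u_b)\;\;(u_1\,v_1)\cdots(u_b\,v_b)\;\;(c\,u_1)\cdots(c\,u_b).$$
The concatenation of these $k$ words is direct. Let $\sigma$ be its product. By Lemma~\ref{lem:direct}, in a minimal factorization of $\sigma$ the factors containing $c$ keep their order, and each $(u_j\,v_j)$ may be placed anywhere between the two copies of $(c\,u_j)$. We say that a slot \emph{belongs} to group $i$ if it lies between two factors of that group. Exactly one slot, the middle one, can contain all $b_i$ movable factors of group $i$.

Attach cycles with $r_j=Tx_j$, where $T$ is a positive integer. The resulting tree is a subtree of a spider. After division by $\ell_1\cdots\ell_m$, the count~\eqref{eq:hub} is a polynomial in $T$. The term indexed by $f$ and $(S_s)$ has degree
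$$m+\sum_{s:\,S_s\neq\emptyset}(\beta_s-1).$$
A slot that belongs to no group has $\beta_s=0$. The slots of group $i$ contribute at most $b_i-1$ to the sum, with equality only if exactly one of them has $S_s\neq\emptyset$ and that one has $\beta_s=b_i$. There are $\prod b_i!$ words $f$ with all movable factors in the middle slots. So the leading coefficient, which we can find by interpolation, is
$$Z=\sum_{(S_1,\ldots,S_k)}\prod_{i=1}^k x_{S_i}^{\,|S_i|-1+b_i},$$
where the sum is over ordered partitions of $[m]$ into nonempty blocks.

Each packing contributes $W=\prod X_i^{BX_i}$ to $Z$. For any other partition we have $\sum_i|X_i-x_{S_i}|\geq2$, so Pinsker's inequality gives
$$\sum_iX_i\log\frac{X_i}{x_{S_i}}\geq\frac1{2X}\Bigl(\sum_i|X_i-x_{S_i}|\Bigr)^2\geq\frac2X.$$
Such a partition contributes at most $WX^me^{-2B/X}$. There are at most $k^m\leq X^m$ of them, so together they contribute at most $W(X^2e^{-2X})^m<W$. The number of packings is therefore $\lfloor Z/W\rfloor$.
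\end{proof}

For brooms we use the leaves at the far end as a clock. A reciprocity argument lets us prescribe the times at which tokens arrive there, and suitable times force the cycles $\gamma_j$ to form a packing.

\begin{proof}[Proof of Theorem~\ref{thm:three} for $d$-brooms]
Let $c=p_0,p_1,\ldots,p_d$ be a path, and put $R=k(d+1)$. Attach leaves $a_1,\ldots,a_R$ to $p_0$. Given positive integers $b_0,\ldots,b_R$, attach $\sum b_i$ leaves to $p_d$, and divide their edges into words $\rho_0,\ldots,\rho_R$ of lengths $b_0,\ldots,b_R$. Call this tree $H$.

For $1\leq i\leq R$ put $\tau_{0,i}=(p_0\,a_i)$ and $\tau_{j,i}=(p_{j-1}\,p_j)$ for $1\leq j\leq d$. The word
$$\rho_0\;\;\tau_{0,1}\cdots\tau_{d,1}\;\;\rho_1\;\;\tau_{0,2}\cdots\tau_{d,2}\;\;\rho_2\;\cdots\;\tau_{0,R}\cdots\tau_{d,R}\;\;\rho_R$$
is direct. Let $\sigma$ be its product, and write $g_i$ for the letter $\tau_{d,i}$. In the heap, the letters $\tau_{j,i}$ form a poset $P$ generated by the relations $\tau_{j,i}<\tau_{j+1,i}<\tau_{j,i+1}$. That is,
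\begin{equation}\label{eq:order}
 \tau_{j,i}\leq\tau_{j',i'}\iff i\leq i'\ \text{ and }\ i+j\leq i'+j'.
\end{equation}
Each $\rho_i$ is a chain, constrained only to lie after $g_i$ (if $i>0$) and before $g_{i+1}$ (if $i<R$). Attach cycles at $c$ with $r_j=x_j$. The resulting tree is a $d$-broom.

\smallskip
\emph{Prescribing the positions of the $g_i$.}
Deleting the letters of all the $\rho_i$ from a minimal factorization of $\pi$ leaves a \emph{short word}. This is a linear extension of $P$ with the cycles inserted as in Lemma~\ref{lem:hub}, so the set of short words does not depend on the $b_i$. The letters $g_1,\ldots,g_R$ cut the rest of a short word into pieces of lengths $\lambda_0,\ldots,\lambda_R$, whose sum $\Lambda$ is the same for all short words. The number of minimal factorizations of $\pi$ is
$$\sum_{\text{short words}}\ \prod_{i=0}^R\binom{\lambda_i+b_i}{\lambda_i}.$$

Given nonnegative integers $\lambda_0^*,\ldots,\lambda_R^*$ with sum $\Lambda$, set $b_i=u-\lambda_i^*-1$ for an integer $u\geq\Lambda+2$. The count becomes a polynomial in $u$ of degree at most $\Lambda$, so we can find its value at $u=0$. Now
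$$\binom{\lambda_i-\lambda_i^*-1}{\lambda_i}=(-1)^{\lambda_i}\binom{\lambda_i^*}{\lambda_i}$$
vanishes when $\lambda_i>\lambda_i^*$. Since the two vectors have the same sum, the value at $u=0$ is $(-1)^\Lambda$ times the number of short words with $\lambda=\lambda^*$. We can therefore count the short words in which the $g_i$ occupy any prescribed positions.

\smallskip
\emph{Forcing a packing.}
Put
$$D_1=\{\tau_{j,i}:i+j\leq d\},\qquad E_1=\{\tau_{j,i}:i\leq d+1\leq i+j\},$$
and for $1\leq\nu\leq k$ obtain $D_\nu$ and $E_\nu$ by adding $(\nu-1)(d+1)$ to the index $i$. These sets partition $P$. The set $E_\nu$ has a least element $g_\nu^-=g_{(\nu-1)(d+1)+1}$ and a greatest element $g_\nu^+=g_{\nu(d+1)}$. By~\eqref{eq:order},
\begin{align*}
 U_\nu&:=D_1\cup E_1\cup\cdots\cup E_{\nu-1}\cup D_\nu=\{\tau\in P:\tau\not\geq g_\nu^-\},\\
 I_\nu&:=U_\nu\cup E_\nu=\{\tau\in P:\tau\leq g_\nu^+\}.
\end{align*}
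List $D_1,E_1,\ldots,D_k,E_k$ in this order, using a fixed linear extension of $D_1$ for every $D_\nu$ and a fixed linear extension of $E_1$ for every $E_\nu$. Insert $X_\nu$ blanks just before $E_\nu$. We prescribe for each $g_i$ the position that it has in this list.

Consider a short word with these positions. Before $g_\nu^-$ it has $|U_\nu|+X_1+\cdots+X_\nu$ letters, of which at most $|U_\nu|$ lie in $P$. Up to and including $g_\nu^+$ it has $|I_\nu|+X_1+\cdots+X_\nu$ letters, of which at least $|I_\nu|$ lie in $P$. So the number of new factors is at least $X_1+\cdots+X_\nu$ at the earlier point, and at most this at the later one. Equality must hold throughout.

The word is therefore a concatenation $W_1V_1\cdots W_kV_k$, where $V_\nu$ consists of the letters of $E_\nu$, and $W_\nu$ consists of the letters of $D_\nu$ and exactly $X_\nu$ new factors. Each $V_\nu$ contains the letter $\tau_{0,\nu(d+1)}$, which involves $c$. Hence no slot meets two of the $W_\nu$, and each $\gamma_j$ lies within a single $W_\nu$. The sets $S_\nu=\{j:\gamma_j\text{ lies in }W_\nu\}$ satisfy $x_{S_\nu}=X_\nu$, so they form a packing.

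Conversely, once a packing is given, the words $W_\nu$ and $V_\nu$ can be chosen independently. So the number of short words with the prescribed positions is
\begin{equation}\label{eq:weighted}
 \ell_1\cdots\ell_m\;C^k\sum_{\text{packings}}\ \prod_{\nu=1}^k\varphi(S_\nu).
\end{equation}
Here $C\geq1$ is the number of linear extensions of $E_1$ with the $g_i$ in their prescribed places. The weight $\varphi(S)$ is the double sum in~\eqref{eq:hub}, with $f$ running over the linear extensions of $D_1$ and with $S$ in place of $[m]$.

\smallskip
\emph{Removing the weights.}
Now let $M$ vary, recalling that $r_j=M+y_j$. The set of packings does not change. Each summand of $\varphi(S)$ is a polynomial in $M$ whose degree and positive leading coefficient depend only on the numbers $|S_s|$ and $\beta_s$. Hence the degree and the leading coefficient of $\varphi(S)$ depend only on $|S|$ and $d$, and the degree is at most $|S|+d^2$.

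After division by $\ell_1\cdots\ell_m$, expression~\eqref{eq:weighted} is thus a polynomial in $M$, which we can interpolate. Its coefficient of $M^N$ is $\kappa$ times the number of packings, where $N$ and $\kappa>0$ depend only on $d$ and the $q_\nu$. We find $N$ and $\kappa$ by running the same procedure with all $y_j$ and $Y_\nu$ equal to zero, when there are $m!/\prod q_\nu!$ packings.
\end{proof}

The minimal factorizations of $w$ on the path $1,2,\ldots,n$ are its reduced words, and their length is the number of inversions of $w$. We need the following standard facts about the Schubert polynomial $\Sch_w$ and the Stanley symmetric function $F_w=\sum a_\lambda s_\lambda$; see~\cite{stanley} and~\cite[Chapters IV and VII]{macdonald}.
\begin{itemize}
\item The number of reduced words of $w$ is $\sum a_\lambda f^\lambda$, where $f^\lambda$ counts standard tableaux of shape $\lambda$.
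\item A Grassmannian permutation of shape $\lambda$ has $F_w=s_\lambda$, and $F$ is multiplicative on direct sums.
\item For large $n$, the polynomial $F_w(z_1,\ldots,z_n)$ is the image of $\Sch_w$ under the linear map $z^\alpha\mapsto\det(z_i^{\alpha_j+n-j})/\det(z_i^{n-j})$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:three} for paths]
We first show that counting reduced words allows us to compute any coefficient $a_\nu$ of $F_w$. Let $w\in\Sym{N}$ have $L\geq1$ inversions. For $\mu_1\geq\cdots\geq\mu_L\geq N$, let $w^\mu$ be the permutation whose code is $\mu$ followed by the code of $w$. Then
$$\Sch_{w^\mu}=z^\mu\,\Sch_w(z_{L+1},z_{L+2},\ldots).$$
Indeed, when $w$ is the longest element of $\Sym{N}$ both sides are the same dominant monomial, and divided differences in $z_{L+1},\ldots,z_{L+N}$ give the general case. Since $\Sch_w$ has degree less than $N$ in each variable, the third fact yields $F_{w^\mu}=\sum a_\lambda s_{(\mu,\lambda)}$.

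We regard $w^\mu$ as a permutation of $[n]$ with $n=\max_i(\mu_i+i)$. It preserves no set $[j]$ with $1\leq j<n$. For $j\leq L$ this is because $1$ is not among its first $L$ values, and for $j>L$ it is because some $\mu_i$ exceeds $j-i$. So all its reduced words are transitive.

For $\lambda\vdash L$, the numbers $l_j=\lambda_j+L-j$, with $1\leq j\leq L$, form an $L$-subset of $\{0,\ldots,2L-1\}$. Let $\eta_1>\cdots>\eta_L$ be the complement of the subset that comes from $\nu$. For an integer $u\geq N+L$ take $\mu_i=u+\eta_i-2L+i$. Write $\Delta(z)=\prod_{i<j}(z_i-z_j)$. By Frobenius' formula for $f^{(\mu,\lambda)}$, the number of reduced words of $w^\mu$ is
$$\frac{(|\mu|+L)!\,\Delta(\eta)}{\prod_i(u+\eta_i)!}\ \sum_{\lambda\vdash L}a_\lambda\frac{\Delta(l)}{\prod_jl_j!}\prod_{i,j}(u+\eta_i-l_j).$$
The sum is a polynomial in $u$ of degree at most $L^2$. At $u=0$ only the term $\lambda=\nu$ survives, and it is a known nonzero multiple of $a_\nu$. By the second fact, we can now compute any Schur coefficient of any product of Schur functions whose shapes are given in unary.

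It remains to count packings with such coefficients. Work in the variables $z_1,\ldots,z_k$, and put $\delta=(k-1,\ldots,1,0)$, $Q=mk$ and $h=\prod_jh_{Qx_j}$. Expanding the alternant gives $\Delta h_a=\sum_iz_i^aA_i$, where $A_i$ is $(-1)^{i-1}z_i^{k-1}$ times the Vandermonde product in the other variables. Hence
$$\Delta^mh=\sum_{(S_1,\ldots,S_k)}\prod_iz_i^{Qx_{S_i}}A_i^{|S_i|},$$
where empty blocks are allowed. Each product $\prod A_i^{|S_i|}$ has degree less than $Q$ in every variable. Let $z^\alpha$ be the lexicographically leading monomial of $\prod A_i^{q_i}$, whose coefficient is $\pm1$. Then the coefficient of $\prod z_i^{QX_i+\alpha_i}$ in $\Delta^mh$ is, up to sign, the number of packings.

Write $\Delta=z^\delta\Theta$, where $\Theta=\prod_{i<j}(1-z_j/z_i)$, and put $\xi_i=QX_i+\alpha_i-m\delta_i$. For any integer $t$, expand $\Theta^t$ as a power series in the ratios $z_{i+1}/z_i$ and define
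$$\psi(t)=[z^\xi]\,\Theta^th.$$
The number of packings is $|\psi(m)|$. Only terms of $\Theta^t$ of degree at most $D=k\bigl(QX+\sum|\xi_i|\bigr)$ in the ratios contribute to $\psi(t)$. So $\psi$ is a polynomial of degree at most $D$. Moreover,
$$s_{D\delta}(z_1,\ldots,z_k)=z^{D\delta}\,\Theta^{-1}\prod_{i<j}\bigl(1-(z_j/z_i)^{D+1}\bigr),$$
and the last product differs from $1$ only in degrees greater than $D$. For $t\geq1$ the vector $\nu=\xi+tD\delta$ is a partition, and the coefficient of $s_\nu$ in $s_{D\delta}^{\,t}\,h$ is
$$[z^{\nu+\delta}]\,\Delta\,s_{D\delta}^{\,t}\,h=\psi(1-t).$$
We compute these coefficients for $t=1,\ldots,D+1$ and interpolate to find $\psi(m)$.
\end{proof}

\section{Counting Factorizations With a Bounded Core}\label{sec:easy}

\emph{Throughout this section $G$ has a core $K$ of fixed size $k$, and $L$ is the set of leaves outside $K$.} We do not assume that $G$ is connected.

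For $U\subseteq L$, let $C_r(U)\in\mathbb{Q}\Sym{n}$ be the sum of the products of all words of length $r$ that visit the leaves in $U$ and no others in $L$. Put $C_r=C_r(L)$. We show that $C_r$ is supported on few irreducible representations, and then compute its coefficients from traces.

The starting point is the symmetry of star factorizations, in the form given by Campion Loth and Rattan~\cite[Corollary 5]{clr}. Consider a star on $p\geq2$ vertices, and let $T$ be the sum of the products of its transitive words of length $a$. Then $T=0$ if $a<p-1$, and otherwise
\begin{equation}\label{eq:central}
 T=J_2\cdots J_p\;h_{a-p+1}(J_2,\ldots,J_p),
\end{equation}
where the $J_i$ are the Jucys--Murphy elements. The product $J_2\cdots J_p$ is the sum of all $p$-cycles. Hence $T$ annihilates every irreducible representation of $\Sym{p}$ that is not indexed by a hook. This last statement is trivially true for $p=1$ as well.

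\begin{lem}\label{lem:hook}
If $\lambda_{k+1}>k$, then $C_r$ annihilates the irreducible representation of $\Sym{n}$ indexed by $\lambda$.
\end{lem}

\begin{proof}
Identify $K$ with $[k]$. For $U\subseteq L$ and $i\in K$ put $Z_i=\sum_{x\in U}(i\,x)$. For every $U$ we have the relations, familiar from the degenerate affine Hecke algebra,
$$gZ_ig^{-1}=Z_{g(i)}\quad(g\in\Sym{K}),\qquad Z_iZ_j-Z_jZ_i=(Z_j-Z_i)\,(i\,j).$$
Let $B$ be the sum of the edges within $K$. The relations express $(Z_c+B)^r$ as a linear combination of monomials $Z_1^{a_1}\cdots Z_k^{a_k}g$ with $g\in\Sym{K}$, and the coefficients do not depend on $U$.

Now multiply by $(-1)^{|L\setminus U|}$ and sum over $U$. This retains exactly the words that visit every leaf. It follows that $C_r$ is a linear combination of products $T_1\cdots T_k\,g$. Here $T_i$ is a sum of transitive words as in~\eqref{eq:central}, for a star with centre $i$ and leaf set $U_i$, and $U_1\cup\cdots\cup U_k=L$.

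Fix such a product. The sets
$$P_i=\{i\}\cup\bigl(U_i\setminus(U_1\cup\cdots\cup U_{i-1})\bigr)$$
partition $[n]$. In any representation, the image of $T_i$ lies in the sum of the hook isotypic components for $\Sym{U_i\cup\{i\}}$. A hook restricts to a sum of hooks, so the same is true for the subgroup $\Sym{P_i}$. The factors $T_1,\ldots,T_{i-1}$ commute with $\Sym{P_i}$. Hence the image of $T_1\cdots T_k$ lies in the sum of the hook components of $\Sym{P_i}$, for all $i$ simultaneously.

If this image is nonzero in the representation indexed by $\lambda$, then $s_\lambda$ occurs in a product of $k$ hook Schur functions. Every hook occurs in some $h_ae_b$, so $\lambda$ can be built from $k$ vertical strips followed by $k$ horizontal strips. This gives $\lambda_{k+1}\leq k$.
\end{proof}

The partitions with $\lambda_{k+1}\leq k$ are those that occur in the signed tensor representation of Berele and Regev~\cite{br}, which we now describe. Number the vertices in some way. A \emph{colouring} $u$ assigns to each vertex one of $k$ unbarred or $k$ barred colours. For a permutation $g$, let $\varepsilon(g,u)$ be $-1$ raised to the number of pairs of barred vertices whose order is reversed by $g$. The rule
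$$g\cdot u=\varepsilon(g,u)\,(u\circ g^{-1})$$
defines a representation of $\Sym{n}$ on the span of the colourings. Consider the colourings in which the unbarred and barred colours have multiplicities $\alpha,\beta\in\mathbb{N}^k$. They span a subrepresentation with Frobenius characteristic $h_\alpha e_\beta$, whose trace we denote by $\operatorname{tr}_{\alpha,\beta}$.

\begin{lem}\label{lem:trace}
For fixed $k$, the numbers $\operatorname{tr}_{\alpha,\beta}(\pi^{-1}C_r)$ can be computed in time polynomial in $n$ and $r$.
\end{lem}

\begin{proof}
Number the vertices so that each cycle of $\pi$ has the form $(a\;a{+}1\,\cdots\,b)$.

We first compute the matrix entries $C_r(U)_{v,u}$. Given $U$, $v$ and $u$, let the \emph{type} of a vertex $x$ record the colours $v(x)$ and $u(x)$. If $x\in L$, let it also record whether $x\in U$. If $x\in K$, let it also record $x$ itself. Fix a total order on the types, and let the \emph{census} $\mathbf{n}$ record the number of vertices of each type. There are at most $(2k)^{2k}(n+1)^{8k^2}$ censuses.

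Let $\inv(u)$ count the pairs of vertices $x<x'$, both barred in $u$, such that $x$ has the greater type. Define $\inv(v)$ in the same way. Sort the vertices by type, keeping the order of vertices of equal type. This renumbering multiplies the entry by $(-1)^{\inv(u)+\inv(v)}$. Afterwards the graph, the set $U$ and both colourings depend only on the census. Therefore
\begin{equation}\label{eq:census}
 C_r(U)_{v,u}=(-1)^{\inv(u)+\inv(v)}\,\theta_r(\mathbf{n})
\end{equation}
for some function $\theta_r$. Splitting off the first letter of a word gives
$$C_{r+1}(U)=B\,C_r(U)+\sum_{x\in U}(c\,x)\bigl(C_r(U)+C_r(U\setminus\{x\})\bigr).$$
Evaluate this at one representative of each census, and apply~\eqref{eq:census} to each of the $O(n)$ terms on the right. This produces the table of $\theta_{r+1}$ from that of $\theta_r$ in polynomial time.

The required trace is the sum of $\varepsilon(\pi,u)\,(C_r)_{v,u}$ over the colourings $u$ with multiplicities $\alpha,\beta$, where $v=u\circ\pi^{-1}$. The census determines $\alpha$ and $\beta$. So it suffices to find, for each census, the sum of the signs $\varepsilon(\pi,u)(-1)^{\inv(u)+\inv(v)}$ over all $u$ with that census.

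We do so by colouring the vertices in order. On entering a cycle $(a\,\cdots\,b)$, we choose $u(b)=v(a)$ in advance. The state consists of this colour, the colour of the preceding vertex, and the census of the vertices coloured so far. When a vertex $x$ is coloured, its type is known, and the changes in $\inv(u)$ and $\inv(v)$ can be read from the state. The sign $\varepsilon(\pi,u)$ changes exactly when $x\neq b$ and both $x$ and $b$ are barred. There are polynomially many states, so dynamic programming gives the required sums.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Pieri's rule, the products $h_\alpha e_\beta$ of degree $n$ involve only those $s_\lambda$ with $\lambda_{k+1}\leq k$. They also span all such $s_\lambda$. To see this, let $\mu$ consist of the first $k$ rows of $\lambda$ and $\nu$ of the remaining rows. The two Jacobi--Trudi formulae place $s_\mu s_\nu$ in the span. This product is $s_\lambda$ plus terms that are higher in dominance order, so induction applies.

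There are at most $(n+1)^{2k}$ such partitions, and at most as many pairs $(\alpha,\beta)$. Using Pieri's rule and linear algebra, we can therefore find in polynomial time rational numbers $c_{\alpha,\beta}$ with
$$\sum_{\alpha,\beta}c_{\alpha,\beta}\,h_\alpha e_\beta=\frac1{n!}\sum_{\lambda\vdash n,\ \lambda_{k+1}\leq k}f^\lambda s_\lambda.$$
By Fourier inversion and Lemma~\ref{lem:hook}, the coefficient of $\pi$ in $C_r$ is
$$\frac1{n!}\sum_{\lambda\vdash n}f^\lambda\chi^\lambda(\pi^{-1}C_r)=\sum_{\alpha,\beta}c_{\alpha,\beta}\operatorname{tr}_{\alpha,\beta}(\pi^{-1}C_r).$$
Lemma~\ref{lem:trace} now counts the factorizations of $\pi$ that visit every leaf in $L$.

In an arbitrary factorization, the unvisited leaves are fixed by $\pi$. Suppose $\pi$ fixes $p$ leaves in $L$. For each $j\leq p$ we delete $j$ of them, count as above, and multiply by $\binom pj$. Summing over $j$ counts all factorizations. Finally, a factorization is transitive if and only if it visits every leaf and the edges it uses within $K$ connect $K$. Inclusion--exclusion over the boundedly many sets of edges within $K$ counts these.
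\end{proof}

\section{The Graphical Classification}\label{sec:graphs}

It remains to show that the three families of Theorem~\ref{thm:three} are the only obstructions to a bounded core.

\begin{lem}\label{lem:structure}
Let $\CC$ be a class of connected graphs closed under connected subgraphs. Suppose $\CC$ omits some path, some spider, and for every $d\geq1$ some $d$-broom. Then the graphs in $\CC$ have cores of bounded size.
\end{lem}

\begin{proof}
Choose $p$ so that $\CC$ omits the path with $p$ edges. Then choose $q\geq2$ so that $\CC$ omits the spider with $q$ legs and, for each $d<p$, the $d$-broom with $q$ leaves at each end. Let $G\in\CC$ have at least three vertices.

In a spanning tree of $G$, every vertex has fewer than $q$ neighbours that are not leaves, since otherwise $G$ contains the omitted spider. The non-leaves thus form a tree of maximum degree less than $q$ and diameter less than $p$. There are at most $q^p$ of them, and they meet every edge of the spanning tree. Any matching of $G$ extends to a spanning tree, so it has at most $q^p$ edges. The endpoints of a maximal matching therefore form a set $W$ of at most $2q^p$ vertices that meets every edge of $G$.

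Suppose two vertices have degree at least $2q+p$. They are joined by a path with $d<p$ edges, and each has at least $2q$ neighbours off this path. So $G$ contains an omitted $d$-broom, which is impossible.

Now let $c$ be a vertex of maximum degree. Every other vertex has degree less than $2q+p$, and every edge avoiding $c$ meets $W\setminus\{c\}$. Hence at most $2q^p(2q+p)$ edges avoid $c$. Their endpoints, together with $c$, form a core.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Lemma~\ref{lem:structure}, the class $\CC$ contains all paths, or all spiders and hence all their subtrees, or all $d$-brooms for some $d$. In each case Theorem~\ref{thm:three} applies.
\end{proof}

\section{Further Questions}\label{sec:final}

The closure hypothesis in Theorem~\ref{thm:main} cannot be dropped. The complete graphs have unbounded cores, yet D\'enes' formula counts their minimal factorizations. They form a class closed under \emph{induced} subgraphs, so a dichotomy for such classes must have further tractable cases. The quasi-threshold graphs of~\cite{liliu} are a natural place to look for them.

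The theorem also does not decide every individual sequence of trees, because the hard instances live on subtrees. We do not know, for instance, whether counting minimal factorizations is hard on the complete binary trees themselves.

Finally, the algorithm of Section~\ref{sec:easy} takes time $(n+r)^{O(k^2)}$ for fixed $k$. It would be interesting to know whether the exponent can be made independent of $k$, and whether small cores admit formulae as compact as~\eqref{eq:ir}.

\end{document}
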